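\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\Din}{D_{\rm in}}
\newcommand{\Dout}{D_{\rm out}}
\newcommand{\hor}{\mathsf h}
\newcommand{\ver}{\mathsf v}
\DeclareMathOperator{\tr}{tr}

\title{Walks avoiding a quadrant with steps of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-singular models with small steps, walks avoiding a quadrant and walks confined to a quadrant have generating functions of the same nature in the variables $x,y$ that record the endpoint. We prove that this principle fails for longer steps, and determine exactly where it fails among Hadamard models. These models include the king walks of any range, and all of them are D-finite in the quadrant.

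In three quadrants, a Hadamard model is differentially algebraic in $x$ and $y$ if and only if each coordinate has steps of size at most one in at least one direction. When all backward steps, or all forward steps, are small, we solve the model and prove that it is D-finite in all three variables. For steps parallel to the axes we prove the converse. This produces series that are D-finite in $x$ and $y$ for fixed values of the length variable, and yet are not D-finite.
\end{abstract}

\section{Introduction}

The enumeration of lattice walks in the three-quadrant cone
$\Cc=\{(i,j): i\ge0\text{ or }j\ge0\}$
began with Bousquet-M\'elou's solution of the simple and diagonal models~\cite{BM16}. Bousquet-M\'elou and Wallner then solved the king model~\cite{BMW20,BMW24}. In these three cases the generating function $C(x,y;t)$ is the sum of an algebraic series and of a simple combination of copies of its quadrant counterpart $Q(x,y;t)$.

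Further models were studied in~\cite{RT,Mustapha,DT,BM23}, and each time $C$ had the same nature as $Q$. Dreyfus and Trotignon conjectured that this holds for all non-singular models with small steps~\cite{DT}. Elvey Price proved it for the variables $x$ and $y$, with arbitrary weights~\cite{EP}. In the quadrant, still for small steps, D-finiteness in $x$ and D-finiteness in $t$ are moreover equivalent~\cite{DEPR}.

The restriction to small steps is a serious one. The cone $\Cc$ represents all rational non-convex cones only if steps of any length are allowed, and to our knowledge no classification is available in $\Cc$ beyond small steps. In the quadrant, large steps were investigated by Bostan, Bousquet-M\'elou and Melczer~\cite{BBMM}. Their main family of solvable examples consists of the \emph{Hadamard models}, whose step polynomial reads
\begin{equation}\label{had}
S(x,y)=U(x)+T(x)V(y)
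\end{equation}
for Laurent polynomials $U,T,V$. They proved that $Q$ is D-finite for all of them. This family contains $16$ of the $23$ D-finite small step models, among them the simple, diagonal and king walks.

In this paper we study Hadamard models in $\Cc$. We allow non-negative real weights on the steps. Let $[-a,a']$ (resp.~$[-b,b']$) be the smallest interval containing the abscissas (resp.~ordinates) of the steps. We assume throughout that $a,a',b,b'\ge1$, that the abscissas have gcd $1$, and that the ordinates have gcd $1$ (see Section~\ref{sec:sets}). The series $C(x,y;t)$ counts walks that start from $(0,0)$ and have all their vertices in $\Cc$, by their endpoint (variables $x,y$) and their length (variable $t$).

\begin{theorem}\label{thm:xy}
Consider a Hadamard model.
\begin{enumerate}
\item[(i)] If $\min(a,a')=\min(b,b')=1$, then $C$ is D-algebraic in $x$ and in $y$. Moreover, it is D-finite in $x$ and in $y$ for each fixed $t\in(0,1/S(1,1))$, with at most finitely many exceptions.
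\item[(ii)] Otherwise, $C$ satisfies no polynomial differential equation in $x$, and none in $y$.
\end{enumerate}
\end{theorem}

Hence, as soon as the king may move two squares at a time, his walks remain D-finite in one quadrant but become differentially transcendental in three. Our second theorem takes the length into account. We call a model \emph{Cartesian} if $S(x,y)=U(x)+V(y)$, that is, if its steps are parallel to the axes.

\begin{theorem}\label{thm:t}
If a Hadamard model satisfies $a=b=1$ or $a'=b'=1$, then $C(x,y;t)$ is D-finite in its three variables. For Cartesian models this condition is also necessary.
\end{theorem}

The sufficient condition comes with a solution of the model (Proposition~\ref{prop:exit}). The table below illustrates the three regimes, with $\bx=1/x$ and $\by=1/y$. In each line, $Q$ is D-finite.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Step polynomial & Nature of $C(x,y;t)$\\
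\hline
$\bx+x+x^2+\by+y+y^2$ & D-finite\\
$\bx+x^2+\by^2+y$ & D-finite in $x,y$ for fixed $t$, but not D-finite\\
$\bx+x+\by^2+\by+y+y^2$ & D-transcendental in $x$ and in $y$\\
$\sum_{|i|,|j|\le k}x^iy^j-1$, \ $k\ge2$ & D-transcendental in $x$ and in $y$\\
\hline
\end{tabular}
\end{center}

Our main tool is an explicit description of the monodromy of $C$ by Lagrange interpolation on the roots of the kernel. Several ingredients have earlier sources. Cutting $\Cc$ into three quadrants and gluing the resulting equations on the kernel curve is Elvey Price's idea~\cite{EP}, in the tradition of~\cite{FIM}. The product structure of the set of roots is that of the Hadamard orbits of~\cite{BBMM}. Lemma~\ref{lem:crit} is an elementary instance of a principle of parametrized Galois theory~\cite{Cassidy,HS}. The use of braids in Section~\ref{sec:mixed} is borrowed from the study of algebraic Painlev\'e functions~\cite{DM}.

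\paragraph*{Outline of the paper}
In Section~\ref{sec:general} we write functional equations and determine the analytic continuation of their solution. Theorem~\ref{thm:xy} is proved in Section~\ref{sec:xy}, and Theorem~\ref{thm:t} in Section~\ref{sec:t}. Section~\ref{sec:more} returns to small steps and lists what remains open.

\paragraph*{Some definitions and notation}
A series or function is \emph{D-algebraic} (resp.~\emph{D-finite}) \emph{in $x$} if it satisfies a non-trivial polynomial (resp.~linear) differential equation in $x$ whose coefficients are polynomials in the variables that have not been fixed. It is \emph{D-transcendental} if it is not D-algebraic, and \emph{D-finite} if it is D-finite in each variable.

Both classes are closed under sums, products, algebraic substitutions and analytic continuation. D-finite series are also closed under extracting a coefficient, or the positive or negative part, in one variable~\cite{Li88,Li89}. A D-finite germ in two variables can be continued along every path that avoids some algebraic curve, and its branches span a finite-dimensional $\C$-vector space.

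\section{Three-quadrant walks with large steps}\label{sec:general}

\subsection{The step sets}\label{sec:sets}

The condition $a,a',b,b'\ge1$ discards the degenerate models in which one coordinate is monotone. The gcd conditions cost nothing: if all abscissas are multiples of $d$, we replace $x^d$ by $x$.

In~\cite{BMW20} the edges of a walk are also required to lie in $\Cc$. This makes no difference for Cartesian models. Sections~\ref{sec:general} and~\ref{sec:xy} apply word for word to both conventions, and so does Theorem~\ref{thm:xy}.

\subsection{Functional equations}

Define the \emph{kernel} as the polynomial $K=x^ay^b(1-tS(x,y))$. Write $C=C^{NW}+C^{NE}+C^{SE}$, according to whether the endpoint satisfies $i<0\le j$, or $i,j\ge0$, or $j<0\le i$. Adding one step to a walk gives
\begin{equation}\label{main}
KC=x^ay^b-P-R .
\end{equation}
Here $\bx^a\by^bP$ counts walks of $\Cc$ followed by a forbidden step that starts at a non-negative ordinate, and $\bx^a\by^bR$ counts those followed by a forbidden step that starts at a negative ordinate.

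A step of the first kind ends at an ordinate in $[-b,-1]$ and at an abscissa less than $a'$. So $P$ is a polynomial in $y$ of degree less than $b$, and its exponents in $x$ are less than $a+a'$. Likewise, $R$ is a polynomial in $x$ of degree less than $a$, and its exponents in $y$ are less than $b+b'$. Now define
\begin{align*}
H&=KC^{SE}+R=x^ay^b-P-K(C^{NW}+C^{NE}),\\
\tilde H&=KC^{NW}+P=x^ay^b-R-K(C^{SE}+C^{NE}).
\end{align*}
Comparing the two expressions of $H$ shows that it is a polynomial in $y$ whose coefficients are power series in $x$. Likewise, $\tilde H$ is a polynomial in $x$ of degree less than $a+a'$, whose coefficients are power series in $y$. Note that $KC^{NE}=x^ay^b-H-\tilde H$.

For $|t|<1/S(1,1)$, all these series converge absolutely near the torus $|x|=|y|=1$. The sum of the absolute values of the coefficients of $P$, $R$, $H$ and $\tilde H$ is $O(t)$. On the curve $K=0$ we obtain
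\begin{equation}\label{three}
\begin{aligned}
\tilde H&=P &&\text{if } |x|\ge1,\ |y|\le1,\\
H+\tilde H&=x^ay^b &&\text{if } |x|\le1,\ |y|\le1,\\
H&=R &&\text{if } |x|\le1,\ |y|\ge1 .
\end{aligned}
\end{equation}

\subsection{An array of unknown functions}

Fix $t\in(0,1/S(1,1))$, discarding the finitely many values for which $1-tU$ and $T$ share a non-zero root. The rational function
\[
Z(x)=\frac{1/t-U(x)}{T(x)}
\]
then has degree $a+a'$, and the kernel vanishes when $Z(x)=V(y)$. We take this common value $s$ as our variable.

Let $\X$ be the set of the $a+a'$ roots of $Z(x)=s$, and $\Y$ the set of the $b+b'$ roots of $V(y)=s$. Let $\Lambda\subset\C$ be the finite set of values of $s$ at which two roots of $\X$, or two roots of $\Y$, collide, or at which a root is $0$ or $\infty$. Put
\[
\rho=\frac{1/t-U(1)}{T(1)}>V(1),\qquad
\Din=\{|s|<\rho\},\qquad \Dout=\{|s|>V(1)\}.
\]
Call a root \emph{small} or \emph{large} if its modulus is less or more than $1$. By Rouch\'e's theorem, $\X$ has $a$ small and $a'$ large roots when $s\in\Din$, and $\Y$ has $b$ small and $b'$ large roots when $s\in\Dout$.

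Choose a real base point $s_0\notin\Lambda$ with $V(1)<s_0<\rho$, and regard the roots as germs at $s_0$. Let $I_0\subset\X$ and $J_0\subset\Y$ be the sets of small roots. Let $\K$ be the field of germs at $s_0$ that can be continued meromorphically along all paths of $\C\setminus\Lambda$. The group $\pi=\pi_1(\C\setminus\Lambda,s_0)$ acts on $\K$ by automorphisms that commute with $d/ds$, and it permutes $\X$ and $\Y$. We multiply loops by composing these automorphisms. By van Kampen's theorem, $\pi$ is generated by loops lying in $\Din$ and loops lying in $\Dout$.

A \emph{state} is a pair $(I,J)$ with $I\subset\X$, $|I|=a$ and $J\subset\Y$, $|J|=b$. An \emph{array} in this state is a map $\varphi$ that assigns a germ to each cell of the hook
\[
(I\times\Y)\cup(\X\times J).
\]
We denote a generic cell by $(p,q)$, and speak of row $p$ and column $q$. Our unknowns form an array $\varphi_0$ in the state $(I_0,J_0)$. By~\eqref{three}, it can be defined in either of two ways:
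\begin{align}
\varphi_0&=\tilde H(p,q)\ \text{ on }\X\times J_0,&
\varphi_0&=p^aq^b-R(p,q)\ \text{ on }I_0\times(\Y\setminus J_0);\label{out}\\
\varphi_0&=p^aq^b-H(p,q)\ \text{ on }I_0\times\Y,&
\varphi_0&=P(p,q)\ \text{ on }(\X\setminus I_0)\times J_0.\label{in}
\end{align}

\subsection{Analytic continuation}

We define two kinds of \emph{moves} on arrays.
\begin{itemize}
\item The \emph{horizontal move} $\hor_{I'}$ leads from $(I,J)$ to $(I',J)$. It keeps the columns $q\in J$. Every other column is extended from $I$ to $\X$ so that $p^aq^b-\varphi(p,q)$ is a polynomial in $p$ of degree less than $a$, and is then restricted to $I'$.
\item The \emph{vertical move} $\ver_{J'}$ leads from $(I,J)$ to $(I,J')$. It keeps the rows $p\in I$. Every other row is extended from $J$ to $\Y$ as a polynomial in $q$ of degree less than $b$, and is then restricted to $J'$.
\end{itemize}
Moves are reversible. A loop $\gamma$ acts on arrays with entries in $\K$ by $(\gamma\varphi)(\gamma p,\gamma q)=\gamma(\varphi(p,q))$, and
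\begin{equation}\label{equiv}
\gamma(\hor_{I'}\varphi)=\hor_{\gamma I'}(\gamma\varphi),\qquad
\gamma(\ver_{J'}\varphi)=\ver_{\gamma J'}(\gamma\varphi).
\end{equation}

\begin{proposition}\label{prop:cont}
The entries of $\varphi_0$ lie in $\K$. If $\gamma$ is a loop in $\Dout$, then $\gamma J_0=J_0$ and $\gamma\varphi_0=\hor_{\gamma I_0}\varphi_0$. If $\gamma$ is a loop in $\Din$, then $\gamma I_0=I_0$ and $\gamma\varphi_0=\ver_{\gamma J_0}\varphi_0$.
\end{proposition}

\begin{proof}
Along a path in $\Dout$, no root $q$ meets the unit circle. Since $\tilde H$ and $R$ are polynomials in $p$, the expressions~\eqref{out} remain convergent. After a loop $\gamma$ they are unchanged, except that $I_0$ has become $\gamma I_0$. As $R$ has degree less than $a$ in $p$, this is the horizontal move. In $\Din$ we use~\eqref{in} in the same way. Finally, every path is homotopic to a succession of such loops, followed by a path in $\Din$ or in $\Dout$.
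\end{proof}

\section{The nature of the series in $x$ and $y$}\label{sec:xy}

\subsection{Moves with constant coefficients}\label{sec:W}

We first prove Theorem~\ref{thm:xy}(i). For $p\in\X$, put $n_p=1$ if $a=1$. Otherwise $a'=1$, and we put $n_p=\prod_{\tilde p\in\X\setminus\{p\}}(p-\tilde p)^{-1}$. A function $f$ on $\X$ is a polynomial of degree less than $a$ if and only if it is constant (first case), or $\sum_p n_pf(p)=0$ (second case). Define $n_q$ similarly for $q\in\Y$.

After a move, the quantities $n_pn_q\varphi(p,q)$ are thus integer combinations of their former values and of the $n_pn_qp^aq^b$. By Proposition~\ref{prop:cont}, the finite-dimensional space
\begin{equation}\label{W}
W=\operatorname{span}_\C\big\{n_pn_q\varphi_0(p,q),\ n_pn_qp^aq^b\big\}
\end{equation}
is stable under $\pi$. Each point of $\Lambda\cup\{\infty\}$ can be approached within $\Din$ or within $\Dout$, and there~\eqref{out} or~\eqref{in} shows that the elements of $W$ grow at most polynomially. The differential equation whose solution space is $W$ has coefficients that are quotients of Wronskians. They are single-valued and of moderate growth, hence rational.

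The entries of $\varphi_0$ are therefore D-finite in $s$. Interpolating the $b$ entries $P(p,q)$ of a row $p\notin I_0$, and setting $s=Z(x)$, we find that each coefficient $F(x)$ of the polynomial $P$ is D-finite in $x$. Since $R$ is a polynomial in $x$, Equation~\eqref{main} shows that $C$ is D-finite in $x$ for our fixed $t$.

There is an $m$ such that the functions $x^k\partial_x^jF$, for $0\le j,k\le m$, are linearly dependent over $\C$ for uncountably many $t$. Their Wronskian then vanishes for all $t$. So $F$, and hence $C$, is D-algebraic in $x$ as a formal series. The same argument applies to $y$, using $R$. This proves Theorem~\ref{thm:xy}(i).

\subsection{Three turns around a rectangle}

We return to an arbitrary Hadamard model. A \emph{rectangle} in the state $(I,J)$ is a tuple $\square=(x,x';y,y')$ of roots with $x\in I$, $x'\notin I$, $y\in J$ and $y'\notin J$. Write
\[
I^\circ=I\setminus\{x\},\quad I'=I^\circ\cup\{x'\},\qquad
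J^\circ=J\setminus\{y\},\quad J'=J^\circ\cup\{y'\}.
\]
A \emph{turn} around $\square$ is the sequence of four moves
\[
(I,J)\to(I',J)\to(I',J')\to(I,J')\to(I,J).
\]
For $p\in I\cup\{x'\}$, let $w_p=\prod(p-\tilde p)^{-1}$, where $\tilde p$ runs over the other elements of $I\cup\{x'\}$. Define $w_q$ similarly for $q\in J\cup\{y'\}$. For an array $\varphi$ in the state $(I,J)$, put
\begin{align*}
\ell_\square(\varphi)&=\sum_{\{x,x'\}\times J^\circ}w_pw_q\varphi(p,q)
-\sum_{I^\circ\times\{y,y'\}}w_pw_q\varphi(p,q),\\
z_\square(\varphi)&=w_yy^b+w_{y'}y'^b+\ell_\square(\varphi).
\end{align*}
Finally, let $\eta_\square$ be the array whose only non-zero entries are
\[
\eta_\square(x,y)=\frac1{w_xw_y},\qquad
\eta_\square(x',y)=\frac{-1}{w_{x'}w_y},\qquad
\eta_\square(x,y')=\frac{-1}{w_xw_{y'}}.
\]
Observe that $\ell_\square(\eta_\square)=0$.

\begin{lemma}\label{lem:turn}
Three turns around $\square$ transform $\varphi$ into $\varphi+z_\square(\varphi)\,\eta_\square$.
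\end{lemma}

\begin{proof}
The entries with $p\in I^\circ$ or $q\in J^\circ$ never change. A column $q\notin J\cup\{y'\}$ is affected only by the two horizontal moves, which undo each other. The same holds for a row $p\notin I\cup\{x'\}$ and the two vertical moves. It remains to follow the block $\{x,x'\}\times\{y,y'\}$.

Let $g(p,q)=w_pw_q\varphi(p,q)$. Recall that $\sum_pw_pp^k$ is $0$ for $0\le k<a$ and $1$ for $k=a$. Hence a horizontal move creates the missing entry of the block, in a column $q$, by the rule
\[
g(x,q)+g(x',q)=c_q:=w_qq^b-\sum_{p\in I^\circ}g(p,q).
\]
A vertical move creates it, in a row $p$, by the rule
\[
g(p,y)+g(p,y')=r_p:=-\sum_{q\in J^\circ}g(p,q).
\]
Start from $(g_1,g_2,g_3)=(g(x,y),g(x',y),g(x,y'))$. The four moves successively create
\[
g(x',y')=c_{y'}-g_3,\quad g(x,y')=r_x-g_1,\quad
g(x,y)=c_y-g_2,\quad g(x',y)=r_{x'}-c_{y'}+g_3 .
\]
One turn is thus the map $(g_1,g_2,g_3)\mapsto(c_y-g_2,\ g_3+r_{x'}-c_{y'},\ r_x-g_1)$. Its cube is the translation by $(z,-z,-z)$, where $z=c_y+c_{y'}-r_x-r_{x'}=z_\square(\varphi)$.
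\end{proof}

\subsection{Loops that realize the turns}\label{sec:loops}

Say that a loop $\alpha$ in $\Dout$ \emph{exchanges} $x\in I_0$ and $x'\notin I_0$ if it swaps these two roots, maps $I_0\setminus\{x\}$ to itself, and fixes every root of $\Y$. Define symmetrically a loop $\beta$ in $\Din$ that exchanges $y\in J_0$ and $y'\notin J_0$.

Let $\square=(x,x';y,y')$. By Proposition~\ref{prop:cont} and~\eqref{equiv},
\[
\alpha\varphi_0=\hor_{I'}\varphi_0,\qquad
\alpha\beta\varphi_0=\ver_{J'}\hor_{I'}\varphi_0,
\]
and so on. Thus $\alpha\beta\alpha\beta$ and $\alpha\beta\alpha^{-1}\beta^{-1}$ both act on $\varphi_0$ as one turn around $\square$. The second loop fixes all roots. Hence $\tau=(\alpha\beta\alpha^{-1}\beta^{-1})^3$ fixes all roots, and
\begin{equation}\label{tau}
\tau\varphi_0=\varphi_0+z_\square(\varphi_0)\,\eta_\square .
\end{equation}

Positivity provides a first pair of such loops. The function $\theta\mapsto V(e^\theta)$ is strictly convex. Let $s_2>0$ be its minimum. For $s>s_2$, the set $\Y$ contains two positive roots $y_0<y_0'$, which merge at $s=s_2$ into a root of multiplicity exactly two. For $s\ge s_2$, Rouch\'e's theorem, the triangle inequality and the gcd condition show that $b-1$ of the other roots have modulus less than $y_0$, and the remaining ones have modulus more than $y_0'$.

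Let $\beta_0$ be the loop that follows the real axis from $s_0$ towards $s_2$, with small detours around $\Lambda$, turns counterclockwise around $s_2$, and returns the same way. It exchanges $y_0$ and $y_0'$, provided that the roots of $\X$ are distinct at $s_2$.

In the same way, $\X$ contains two positive roots $x_0<x_0'$. They merge at the value $s_1\ge\rho$ for which $\min_{x>0}(U+s_1T)=1/t$. The analogous loop $\alpha_0$ around $s_1$ exchanges them, provided that $s_1$ is not a critical value of $V$.

\begin{lemma}\label{lem:loops}
Take $s_0$ large enough, and then $t>0$ small enough.
\begin{enumerate}
\item[(a)] One can label the small and large roots of $\X$ as $x_k$ $(k\in\Z/a\Z)$ and $x_k'$ $(k\in\Z/a'\Z)$, and those of $\Y$ as $y_k$ $(k\in\Z/b\Z)$ and $y_k'$ $(k\in\Z/b'\Z)$, so that for each $k\in\Z$ some loop $\alpha_k$ exchanges $x_k,x_k'$ and some loop $\beta_k$ exchanges $y_k,y_k'$.
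\item[(b)] Every entry of $\varphi_0$ is an analytic continuation of an entry $P(p,q)$ from~\eqref{in}, and also of an entry $p^aq^b-R(p,q)$ from~\eqref{out}.
\item[(c)] For every rectangle $\square$ in the state $(I_0,J_0)$, we have $z_\square(\varphi_0)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u(s)$ and $u'(s)$ be the coefficients of $\bx^a$ and $x^{a'}$ in $U+sT$. They are positive for $s>0$. Take $s_0$ larger than the moduli of their zeros and of the critical values of $V$. As $t\to0$, uniformly on $|s|=s_0$ and also at $s=s_2$, the roots of $\X$ are asymptotic to the $a$ values of $(tu)^{1/a}$ and the $a'$ values of $(tu')^{-1/a'}$. In particular they are distinct, and both provisos above hold.

The circle $\sigma=\{|s|=s_0\}$ lies in $\Din$, and permutes cyclically the small roots and the large roots of $\Y$. Take $y_k=\sigma^ky_0$, $y_k'=\sigma^ky_0'$ and $\beta_k=\sigma^k\beta_0\sigma^{-k}$.

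Now let $t$ turn once around $0$ on a small circle, with $s=s_0$. This induces a permutation $c$ of $\X$, which is cyclic on the small roots and on the large roots. Meanwhile the points of $\Lambda$ in $|s|>s_0$, which are algebraic functions of $t$, stay distinct and finite and do not meet $\sigma$. Their motion extends to an isotopy of $\{|s|\ge s_0\}$ that fixes $\sigma$. After $k$ turns, the isotopy carries $\alpha_0$ to a loop $\alpha_k$ that acts on $\X$ as $c^k\alpha_0c^{-k}$. This loop has winding number zero about the origin, so it fixes $\Y$. Take $x_k=c^kx_0$ and $x_k'=c^kx_0'$.

(b) By Proposition~\ref{prop:cont}, we have $\alpha_k(\varphi_0(x_k',q))=\varphi_0(x_k,q)$ for $q\in J_0$, and $\beta_k(\varphi_0(p,y_k'))=\varphi_0(p,y_k)$ for $p\in I_0$.

(c) As $s_0\to\infty$, we have $w_yy^b\to0$ and $w_{y'}y'^b\to1$. So we may fix $s_0$ such that their sum is non-zero for all choices of $y$ and $y'$. This sum does not depend on $t$. Now let $t\to0$, with $s=s_0$. For $p\in I_0$,
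\[
w_p=O(t^{-1+1/a+1/a'}),\qquad \varphi_0(p,q)=p^aq^b-H(p,q)=O(t).
\]
For the large root $x'$ and $q\in J_0$,
\[
w_{x'}=O(|x'|^{-a}),\qquad \varphi_0(x',q)=\tilde H(x',q)=O(t|x'|^{a+a'-1}).
\]
Hence $\ell_\square(\varphi_0)=O(t^{1/a'})$ tends to $0$.
\end{proof}

\subsection{A criterion for differential transcendence}

Let $L=\C(s,\X,\Y)\subset\K$.

\begin{lemma}\label{lem:crit}
Let $\tau_1,\tau_2\in\pi$ fix $L$ pointwise. Let $z_1,z_2\in\K$, with $z_1\ne0$, satisfy
\[
\tau_1z_1=z_1,\quad \tau_1z_2=z_2+kz_1,\qquad
\tau_2z_2=z_2,\quad \tau_2z_1=z_1+k'z_2,
\]
where $k,k'\in L$ and $\kappa=kk'$ is not constant. Then $z_2$ is D-transcendental.
\end{lemma}

\begin{proof}
Replacing $z_1$ by $kz_1$, we may assume that $k=1$ and $k'=\kappa$. Consider the $L$-algebra generated by $z_1$, $z_2$ and their derivatives. On this algebra, each $\tau_i-1$ is locally nilpotent. Hence $D_i=\log\tau_i$ is an $L$-linear derivation that commutes with $d/ds$, and
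\[
D_1z_1=0,\quad D_1z_2=z_1,\qquad D_2z_1=\kappa z_2,\quad D_2z_2=0.
\]
The bracket $B=[D_1,D_2]$ satisfies $Bz_1=\kappa z_1$ and $Bz_2=-\kappa z_2$. Put $E_0=D_1$ and $E_{j+1}=\frac12[B,E_j]$. By induction, $E_jz_1=0$ and $E_jz_2=\kappa^jz_1$.

Suppose that $F(z_2,z_2',\dots,z_2^{(m)})=0$ for a non-zero polynomial $F$ over $L$, of minimal total degree. Let $F_0,\dots,F_m$ be the partial derivatives of $F$, evaluated at the same point. By minimality, they are not all zero. Applying $E_j$ gives
\[
\sum_{i=0}^mF_i\cdot(\kappa^jz_1)^{(i)}=0\qquad\text{for all }j\ge0 .
\]
The functions $\kappa^jz_1$ are linearly independent over $\C$, whereas this equation has at most $m$ independent solutions. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:xy}(ii)}

Take $s_0$ and $t$ as in Lemma~\ref{lem:loops}. Assume first that $b,b'\ge2$, so that $y_1\ne y_0$ and $y_1'\neq y_0'$. Let $\square_1=(x_0,x_0';y_1,y_1')$, and let $\tau_1$ be the loop~\eqref{tau} built from $\alpha_0$ and $\beta_1$. Put $z_1=z_{\square_1}(\varphi_0)$, which is non-zero.

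We now conjugate by $\beta_0$. Let
\[
J_2=\beta_0J_0=(J_0\setminus\{y_0\})\cup\{y_0'\},\qquad
\hat y=\beta_0y_1\in J_0\cap J_2,\qquad
\hat y'=\beta_0y_1'\notin J_0\cup J_2 .
\]
Then $\square_2=(x_0,x_0';\hat y,\hat y')$ is a rectangle in the state $(I_0,J_2)$. Put $\varphi_2=\beta_0\varphi_0=\ver_{J_2}\varphi_0$, $z_2=z_{\square_2}(\varphi_2)$ and $\tau_2=\beta_0\tau_1\beta_0^{-1}$. We have $\tau_2\varphi_2=\varphi_2+z_2\eta_{\square_2}$. So the relations of Lemma~\ref{lem:crit} hold, with
\[
k=\ell_{\square_2}(\ver_{J_2}\eta_{\square_1}),\qquad
k'=\ell_{\square_1}(\ver_{J_0}\eta_{\square_2}).
\]

Let us compute $k$. Write $\eta=\ver_{J_2}\eta_{\square_1}$ and $f(q)=(y_1-y_1')\prod_{\tilde q\in J_0\setminus\{y_1\}}(q-\tilde q)$. The rows of $\eta$ indexed by $I_0\setminus\{x_0\}$ vanish. Row $x_0$ is kept by the move, and row $x_0'$ is interpolated. Thus, for $q\in J_2$,
\[
w_{x_0}\eta(x_0,q)=f(q)\,\mathbf 1_{q=y_1},\qquad
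w_{x_0'}\eta(x_0',q)=-f(q).
\]
The sum of these two terms vanishes unless $q=y_0'$. Multiplying $-f(y_0')$ by the weight $w_{y_0'}$ of $\square_2$ gives $k$. Exchanging the roles of the two rectangles gives $k'$:
\[
k=-\frac{(y_1-y_1')(y_0'-y_0)}{(y_0'-y_1)(y_0'-\hat y')},\qquad
k'=-\frac{(\hat y-\hat y')(y_0-y_0')}{(y_0-\hat y)(y_0-y_1')}.
\]
Both are non-zero. Both tend to $0$ as $s$ moves to $s_2$ along the path used by $\beta_0$, because $y_0$ and $y_0'$ merge while the other roots stay bounded and away from them. Hence $kk'$ is not constant, and $z_2$ is D-transcendental.

If instead $a,a'\ge2$, we build $\tau_1$ from $\alpha_1$ and $\beta_0$, and conjugate by $\alpha_0$. The coefficients $k$ and $k'$ only involve the linear parts of the moves, which are symmetric in rows and columns. The same computation applies, up to signs, with $s_1$ in place of $s_2$.

Now $z_2$ is an affine combination, over $L$, of entries of $\varphi_0$. So for all small $t>0$, some entry of $\varphi_0$ is D-transcendental.

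Suppose that the series $C$ is D-algebraic in $x$. Since $R$ is a polynomial in $x$, Equation~\eqref{main} shows that $P$ is D-algebraic in $x$. Its equation remains non-trivial when we give generic values to $t$ and $y$. Using $b$ values of $y$, we see that the coefficients of $P$ are D-algebraic functions of $x$ for generic $t$. By Lemma~\ref{lem:loops}(b), all entries of $\varphi_0$ are then D-algebraic, a contradiction. The variable $y$ is treated in the same way, using $R$. \qed

\section{The length variable}\label{sec:t}

\subsection{Small backward steps: gluing two discs}

Assume that $a=b=1$. We now let walks start from any point $(i,j)$ with $j\ge0$. Equation~\eqref{main} becomes
\begin{equation}\label{start}
KC^{(i,j)}=x^{i+1}y^{j+1}-P_{i,j}(x)-R_{i,j}(y),
\end{equation}
where $P_{i,j}$ is a power series in $\bx$ and $R_{i,j}$ is a power series in $\by$. As before, $H=KC^{SE}+R_{i,j}$ is a polynomial in $y$ whose coefficients are power series in $x$. On the curve $K=0$,
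\begin{equation}\label{two}
\begin{aligned}
P_{i,j}(x)+H(x,y)&=x^{i+1}y^{j+1}&&\text{if }|x|=1,\ |y|\le1,\\
H(x,y)&=R_{i,j}(y)&&\text{if }|x|\le1,\ |y|\ge1.
\end{aligned}
\end{equation}

The unique small roots $x_0(s)$ and $y_0(s)$ are holomorphic and injective on $\Din$ and on $\Dout\cup\{\infty\}$, respectively. Fix $r\in(V(1),\rho)$. In two copies of the Riemann sphere, consider the topological discs
\[
\Omega_1=\mathbb P^1\setminus x_0(\{|s|\le r\}),\qquad
\Omega_2=\mathbb P^1\setminus y_0(\{|s|\ge r\}).
\]
Glue them by identifying $x_0(s)$ with $y_0(s)$ for $|s|=r$. This identification is analytic near the seam, so we obtain a Riemann surface $\mathcal R$ of genus zero. Let $\xi:\mathcal R\to\mathbb P^1$ be an isomorphism that sends the point $\infty$ of $\Omega_2$ to $\infty$. Denote its restrictions to the two discs by $\xi_1(x)$ and $\xi_2(y)$.

The functions $Z$ and $V$ agree on the seam, and hence define a meromorphic function on $\mathcal R$. There is thus a rational function $\Theta$, of degree $a'+b'+1$, such that
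\begin{equation}\label{Theta}
\Theta(\xi_1(x))=Z(x),\qquad \Theta(\xi_2(y))=V(y).
\end{equation}
Its finite critical values are critical values of $Z$ or of $V$. Finally, let $Y(x)=y_0(Z(x))$.

\begin{proposition}\label{prop:exit}
For $|x|,|y|>1$, $|\zeta|=1$ and $|u|<1$,
\[
\sum_{i\in\Z,\ j\ge0}\big(P_{i,j}(x)+R_{i,j}(y)\big)\zeta^{-i-2}u^j
=\frac{Y(\zeta)}{1-uY(\zeta)}\;
\frac{\partial}{\partial\zeta}\log\frac{\xi_2(y)-\xi_1(\zeta)}{\xi_1(x)-\xi_1(\zeta)} .
\]
This series $\mathcal E$ is algebraic over $\C(x,y,\zeta,u,t)$.
\end{proposition}

\begin{proof}
Define a function $\Phi$ on $\mathcal R$, away from the circle $|x|=1$ of $\Omega_1$, by
\[
\Phi=\begin{cases}
P_{i,j}(x)&\text{on }\Omega_1\cap\{|x|>1\},\\
-H(x,y_0(Z(x)))&\text{on }\Omega_1\cap\{|x|<1\},\\
-H(x_0(V(y)),y)&\text{on }\Omega_2\cap\{|V(y)|<\rho\},\\
-R_{i,j}(y)&\text{on }\Omega_2\cap\{|y|>1\}.
\end{cases}
\]
We have $|Z|>r$ on the second domain. The last two domains cover $\Omega_2$, and the last two formulas agree on their overlap by~\eqref{two}. The two middle formulas agree along the seam. So $\Phi$ is holomorphic. By~\eqref{two}, its jump across $|x|=1$, from inside to outside, is $x^{i+1}Y(x)^{j+1}$.

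The region $|x|>1$ is bounded in the $\xi$-plane. The Plemelj formula and Liouville's theorem give
\[
\Phi=\text{constant}+\frac1{2\pi\sqrt{-1}}\oint_{|\zeta|=1}
\zeta^{i+1}Y(\zeta)^{j+1}\frac{\xi_1'(\zeta)\,d\zeta}{\xi-\xi_1(\zeta)} .
\]
The sum $P_{i,j}(x)+R_{i,j}(y)$ is the difference of the values of $\Phi$ at $\xi=\xi_1(x)$ and $\xi=\xi_2(y)$. Summing over $i$ and $j$ gives the announced identity.

Let $\mathbb F$ be the countable field generated by the weights. Take $t$ transcendental over $\mathbb F$, and let $\mathbb F'\subset\C$ be the algebraic closure of $\mathbb F(t)$. Normalize $\xi$ so that $\Theta(0)$ and $\Theta(1)$ are rational numbers; recall that $\Theta(\infty)=\infty$. There are finitely many branched covers of the sphere with given degree and branch points. Hence only finitely many rational functions share with $\Theta$ its degree, its critical values and its values at $0,1,\infty$. All these values lie in $\mathbb F'\cup\{\infty\}$. So $\Theta$ has a finite orbit under $\operatorname{Aut}(\C/\mathbb F')$, and is therefore defined over $\mathbb F'$.

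By~\eqref{Theta}, for this value of $t$, the function $\mathcal E$ satisfies a non-trivial polynomial equation with coefficients in $\mathbb F[x,y,\zeta,u,t]$. There are countably many such equations, so one of them holds for uncountably many $t$. Since $\mathcal E$ is analytic in $|t|<1/S(1,1)$, it holds identically.
\end{proof}

We can now prove the first part of Theorem~\ref{thm:t}. For $m$ large enough, $\mathcal E$ is, up to a monomial factor, a power series in $\bx,\by,\zeta,u$ and $t/\zeta^m$. The closure properties of D-finite series therefore apply to it. The coefficient of $\zeta^{-2}u^0$ in $\mathcal E$ is $P_{0,0}+R_{0,0}$. By~\eqref{start}, the series $C$ is D-finite when $a=b=1$.

Reversing time exchanges the conditions $a=b=1$ and $a'=b'=1$. To settle the second case, it thus suffices to prove that, when $a=b=1$, walks \emph{ending} at the origin have a D-finite generating function when counted by length and starting point. By~\eqref{start}, starting points with $j\ge0$ contribute
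\[
\sum_{i\in\Z,\ j\ge0}\zeta^{-i}u^j\,[x^0y^0]C^{(i,j)}
=[u^{\ge0}]\frac1{1-tS(\zeta,1/u)}-\zeta^2\,[x^0y^0]\frac{\mathcal E}{K},
\]
which is D-finite. The construction of $\mathcal R$ is symmetric in the two discs, so the same argument applies to starting points with $i\ge0$. Extracting from the latter series the terms with $j<0$ accounts for the remaining quadrant.

\subsection{Cartesian models: an infinite braid orbit}\label{sec:mixed}

It remains to prove the converse for $S=U(x)+V(y)$. By Theorem~\ref{thm:xy}(ii) and the $x/y$-symmetry, we only need to consider the case
\[
a=b'=1,\qquad a'\ge2,\qquad b\ge2.
\]
Assume that $C$ is D-finite. We rescale $x$ and $y$ so that $U'(1)=V'(1)=0$. Then $s_2=V(1)$ and $s_1=\rho=1/t-U(1)$, and these two points collide at $t_c=1/S(1,1)$. The set $\Lambda$ consists of the critical values of $V$ and of the points $1/t-\lambda$, where $\lambda$ is a critical value of $U$.

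We take $t$ slightly less than $t_c$, and regard all our functions as germs in $(s,t)$. The identities of the previous sections hold for real $t$ in an interval, hence also for these germs. The series $P$ is D-finite by~\eqref{main}. By Lemma~\ref{lem:loops}(b) and analytic continuation from small $t$, the elements of the space $W$ defined in~\eqref{W} are D-finite in $(s,t)$.

Write $\alpha=\alpha_0$, $\beta=\beta_0$ and $\square=(x_0,x_0';y_0,y_0')$. The function $z=z_\square(\varphi_0)$ is analytic on the connected region $\{0<t<t_c,\ s_2<s<s_1\}$. Indeed, its sums over $J_0\setminus\{y_0\}$ are divided differences of holomorphic functions. By Lemma~\ref{lem:loops}(c), our germ $z$ is non-zero.

\medskip\noindent
{\bf Three loops.}
Surround the points of $\Lambda$ at $t=t_c$ by small disjoint discs, and take $t$ so close to $t_c$ that these discs contain $\Lambda$. The disc $\Delta$ centred at $s_2$ contains exactly the two points $s_1$ and $s_2$ of $\Lambda$. Join $s_0$ to $\partial\Delta$ by an upward vertical segment.
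\begin{itemize}
\item Let $\delta$ be the loop that runs along $\partial\Delta$. It equals $\alpha\beta$ or $\beta\alpha$.
\item Let $\gamma$ continue upwards, with small detours around the other discs, run along a large circle, and return the same way. It avoids the two sets $|s|\le V(1)$ and $|1/t-s|\le U(1)$. So it preserves $I_0$ and $J_0$, and $\gamma\varphi_0=\varphi_0$. It fixes $x_0$ and $y_0'$, and permutes cyclically the $a'$ large roots of $\X$ and the $b$ small roots of $\Y$.
\item Let $\mu$ be the continuation in which $1/t$ turns once around $1/t_c$, while $s$ waits at the upper end of the vertical segment.
\end{itemize}
During $\mu$, the point $s_1$ turns once around $s_2$, and all points of $\Lambda$ stay in their discs. The resulting braid is a full twist in $\Delta$. Therefore
\begin{equation}\label{braid}
\mu^{-1}\gamma\mu=\gamma,\qquad
\mu^{-1}\delta\mu=\delta,\qquad
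\mu^{-1}\alpha\mu=\delta^{\pm1}\alpha\,\delta^{\mp1}.
\end{equation}

\medskip\noindent
{\bf An operator of rank one.}
Choose a positive multiple $M$ of $3$ such that $\delta^{2M}$ fixes all roots. By Section~\ref{sec:loops} and Lemma~\ref{lem:turn},
\[
\delta^{2M}\varphi_0=\varphi_0\pm\frac M3\,z\,\eta_\square .
\]
The three non-zero values of $n_pn_q\eta_\square(p,q)$ agree up to sign. Hence $\delta^{2M}$ acts on $W$ as $1+N$, where $N$ has rank one and $N^2=0$. The image of $N$ is spanned by a non-zero multiple $\tilde z\in Lz$ of $z$.

The loops $\alpha\beta$ and $\beta\alpha$ are conjugate under $\alpha$, and turn around $\square$ in opposite directions. Thus $\alpha N=-N\alpha$. In particular $\alpha$ preserves the image of $N$, so that $\alpha N=\varepsilon N$ for some $\varepsilon\ne0$.

Next, $\gamma z=z_{\gamma\square}(\varphi_0)$, where $\gamma\square=(x_0,\gamma x_0';\gamma y_0,y_0')$ with $\gamma x_0'\ne x_0'$ and $\gamma y_0\neq y_0$. The form $\ell_{\gamma\square}$ involves the cells of $\{x_0,\gamma x_0'\}\times(J_0\setminus\{\gamma y_0\})$. Exactly one of them, namely $(x_0,y_0)$, lies in the support of $\eta_\square$. So $\ell_{\gamma\square}(\eta_\square)\ne0$, and consequently $N\gamma\tilde z\ne0$. Since $N\gamma N=\tr(\gamma N)N$, we conclude that $\tr(\gamma N)\neq0$.

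\medskip\noindent
{\bf The contradiction.}
By D-finiteness, all spaces $\mu^kW$ lie in one finite-dimensional space of branches. This space may have singular points outside $\Lambda$. We choose our paths to avoid them, which is harmless because the action of a loop in $s$ on $W$ depends only on its class in $\pi$.

Each $\mu^kW$ is stable under $\gamma\alpha$. So the trace of $\gamma\alpha$ on $\mu^kW$ is a sum of eigenvalues of one fixed operator, and takes finitely many values as $k$ varies. On the other hand, by~\eqref{braid}, the trace of $\gamma\alpha$ on $\mu^{\pm2Mk}W$ equals
\[
\tr_W\big(\gamma(1+kN)\alpha(1-kN)\big)
=\tr_W(\gamma\alpha)-2k\varepsilon\,\tr_W(\gamma N).
\]
This takes infinitely many values. The contradiction completes the proof of Theorem~\ref{thm:t}. \qed

\section{More models}\label{sec:more}

It is instructive to specialize our results to small steps. The sets $I^\circ$ and $J^\circ$ are then empty, so $z_\square=1$. Three turns add to every entry the same quantity $(x-x')(y-y')$, which is the orbit sum of the model. This agrees with the factor $1/3$ in the solutions of~\cite{BM16,BMW20}. Likewise, $\Theta$ has degree $3$, in line with the cubic equations found there. With longer steps, $z_\square$ involves the unknown series, and this feedback drives both of our negative results.

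Three questions are left open.
\begin{itemize}
\item The converse in Theorem~\ref{thm:t} is proved for Cartesian models only. The Hadamard models for which we have not decided trivariate D-finiteness are the non-Cartesian ones with $a=b'=1$ and $a',b\ge2$, or with $a'=b=1$ and $a,b'\ge2$. We expect that none of them is D-finite.
\item In these two mixed cases the monodromy of $W$ does not depend on $t$. This suggests that $C$ is D-algebraic in $t$, and governed by Schlesinger's equations. We have not proved this.
\item Our negative results concern the trivariate series. They do not determine the nature of the series that count excursions, or all walks, by their length alone.
\end{itemize}

\end{document}
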